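\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\PW}{\mathbb P_{\mathrm W}}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\sk}{\mathfrak s}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}
\title{Dimers on Riemann surfaces:\\ a short route from forests to heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
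Berestycki, Laslier and Ray proved that the height fluctuations of the
Temperleyan dimer model on a Riemann surface have a universal, conformally
invariant scaling limit. They deduced this from their scaling limit theorem
for the associated spanning forest. We give a much shorter deduction from the
same input. We split the winding of a branch into dyadic scales and show that
the contribution of the $n$th scale to the smoothed height is exponentially
small in $n$. The reason is that loop-erased walk forgets its domain at a
polynomial rate, which follows from Harnack's inequality and one determinant.
\end{abstract}

\section{Introduction}

\subsection{Background and main result}

The dimer model on a weighted bipartite graph is a random perfect matching,
whose probability is proportional to the product of its edge weights. If the
graph is drawn on a surface, the matching is encoded by a \textbf{height
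function} on the universal cover. A \textbf{Temperleyan} graph is obtained by
superposing a graph and its dual and removing $|\chi|$ white vertices, where
$\chi$ is the Euler characteristic. Its matchings correspond to pairs of dual
oriented spanning forests. The main theorem of Berestycki, Laslier and Ray
\cite{BLR1} reads informally as follows.

\begin{thm}\label{T:intro}
Let $M$ be a compact Riemann surface, with or without boundary, other than the
sphere and the disc. Consider Temperleyan discretisations of $M$ on which
random walk satisfies an invariance principle and a crossing estimate. Then
the centred height function, integrated against a test function, converges in
law jointly with the forest, and all its moments converge. The limit is
determined by the limiting forest and the orientation of its dual. It does not
depend on the discretisation and is conformally invariant.
\end{thm}

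The precise version, which is \cite[Theorem 6.1]{BLR1}, is
Theorem~\ref{T:main} below. Our purpose is to give a simpler proof of it.

The proof in \cite{BLR1} takes as input the scaling limit of the forest and
two a priori bounds, all established in the companion paper \cite{BLR2}. We
take the same input, stated in Theorem~\ref{T:input}, and do not reprove it.
It says nothing about heights or windings. Beyond it we rely only on classical
facts such as Wilson's algorithm. No result proved in \cite{BLR1} or in its
predecessor \cite{BLR0} is used.

\subsection{Relation with previous work}

The identity between height and winding in the plane is due to Kenyon, Propp
and Wilson \cite{KPW}. Its extension to surfaces and the notion of skeleton
come from \cite{BLR1}, and Sections~\ref{S:temp} and~\ref{S:wind} rederive the
part of that theory which we need. The plan of truncating the winding and
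bounding the moments of the remainder is that of \cite{BLR0,BLR1}. Kasteleyn
theory gives a different approach, which also identifies the limit
\cite{Dub,Bas,CD}, but it requires graphs with a much more rigid structure.

In \cite{BLR1} the remainder is controlled by exploring cutsets and coupling
the forest with independent spanning trees, by means of the multiscale
coupling of \cite{BLR0}. This is combined with tail estimates for the winding
of branches and of their infinite lifts. We need none of these steps, and we
do not use SLE. The coupling is replaced by Lemma~\ref{L:forget}, which
concerns a single loop-erased walk. Comparisons of this kind on lattices
appear in the work of Masson \cite{Mas} and Lawler \cite{Law2}, and
\cite{BLR2} adapts Lawler's method to graphs with a crossing estimate.
Lemma~\ref{L:path}(b) is an averaged form of the ``full turn'' argument of
\cite{BLR0}. Lemmas~\ref{L:path}(c) and~\ref{L:net} follow Schramm \cite{Sch}.

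\subsection{Overview of the proof and organisation of the paper}

Section~\ref{S:setup} describes the setting and Section~\ref{S:temp} the
forest. The proof then has three steps.
\begin{itemize}
\item In Section~\ref{S:wind} we write the height at $z$ as the winding around
$z$ of the branch from $z$, plus a topological term. The formula holds both in
the whole cover and in a small disc. We use the first version for convergence
and the second for moments, so that the winding of an infinite lift never has
to be estimated.
\item In Section~\ref{S:lerw} we show that the beginning of a loop-erased walk
hardly depends on the domain. We also show that branches cross annuli few
times and have neighbourhoods of small area.
\item In Section~\ref{S:conv} we bound the $p$th moment of the contribution of
one scale. It involves only $p$ branches. Given $p-1$ of them, the last one is
a loop-erased walk which, for most starting points, begins far from the others
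and so forgets them. Summing over scales leaves a truncated height, which
converges with the forest.
\end{itemize}

\section{Background and setup}\label{S:setup}

\subsection{Discretisation and height function}

Let $M$ be the interior of a compact connected Riemann surface $\overline M$,
possibly with boundary, with Euler characteristic $-k\le0$. Fix distinct
\textbf{punctures} $x_1,\dots,x_k\in M$. Let $M'$ be their complement and
$\tilde M'$ its universal cover.

Let $\Gamma=\Gamma^\delta$ be a finite graph embedded in $\overline M$, with
smooth edges, nonnegative weights $w$ on oriented edges, and faces which are
discs. The boundary is wired, and we draw the edges leading to it as ending at
distinct points of $\partial M$. The \textbf{random walk} jumps with
probabilities proportional to $w$ and is stopped on $\partial M$. It need not
be reversible. We identify it with the curve formed by the edges it uses.

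Superpose $\Gamma$ and its dual. The primal vertices inside $M$ and the dual
vertices are black, and there is a white vertex wherever an edge meets its
dual. The half of a primal edge $xy$ adjacent to $x$ has weight $w(x,y)$, and
dual half-edges have weight one. Remove the white vertices of $k$ edges
$e_i=u_iv_i$, chosen so that the $i$th removed vertex tends to $x_i$. This
gives the dimer graph $G'$. Let $\Gamma'$ be $\Gamma$ without the edges $e_i$.
In topological arguments we move the $i$th removed vertex to $x_i$, by a
homeomorphism supported in a shrinking neighbourhood of $x_i$.

We work under the assumptions of \cite[Section 2.4]{BLR1}, of which we use the
following.
\begin{enumerate}
\item[(i)] A ball of radius $\delta$ contains a bounded number of vertices.
\item[(ii)] The walk converges to Brownian motion on $M$, up to a time change.
\item[(iii)] In the universal cover of $M$, above any compact set and for
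small $\delta$, consider a horizontal or vertical $3\times1$ rectangle of size
at least a constant times $\delta$. From a ball near either end, the walk
reaches a ball near the other end before leaving the rectangle with
probability bounded below.
\item[(iv)] The graph $G'$ has a dimer cover of positive weight.
\end{enumerate}

We call the quadrilateral faces of $G'$ \textbf{corners}, and write $x(z)$ for
the primal vertex of the corner containing $z$. The height function $h$ on
$\tilde M'$ is constant on corners. When an edge $e$ of $G'$, oriented from
black to white, is crossed from right to left, $h$ increases by
$1_{\{e\text{ is a dimer}\}}-\omega_0(e)$. Here $\omega_0$ is a deterministic
reference flow. We write $\bar Y=Y-\E Y$. The differences of $\bar h$ are well
defined and do not depend on $\omega_0$.

\subsection{Random walk estimates}

Discs $B(y,s)$ are taken in local conformal coordinates, with $y$ in a fixed
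compact set $K$. The constants $c,C>0$ may depend on $K$ but not on $\delta$,
which is always small. Radii are small and at least $C_0\delta$, for a large
constant $C_0$. A \textbf{circuit} in an annulus is a closed path separating
its two boundary components. We use four standard facts.

\begin{enumerate}
\item[(R1)] By chaining (iii), the walk follows a tube of any fixed shape with
probability at least $c$, at every scale. In particular, from the middle of
the annulus $A(y,s)=B(y,2s)\setminus B(y,s)$ it makes a circuit before leaving
with probability at least $c$. By planarity, edges and faces have diameter
$O(\delta)$.
\item[(R2)] \emph{Beurling estimate.} By (R1), the walk crosses an annulus of
radii $s<t$ without making a circuit in it with probability at most
$C(s/t)^c$. A circuit meets every path of $\Gamma$ which crosses the annulus.
\item[(R3)] \emph{Harnack inequality.} If $u\ge0$ is harmonic in
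$B(y,2s)\setminus B(y,s/2)$, then $u(b)\ge cu(a)$ for all vertices $a,b$
within $O(\delta)$ of $\partial B(y,s)$. Indeed, the maximum principle gives a
path from $a$ to the boundary of the annulus along which $u\ge u(a)$. By (R1),
the walk from $b$ hits this path before leaving with probability at least $c$.
\item[(R4)] Fix $\ve>0$. After its first visit within distance $s$ of
$\partial M$, a walk started in $K$ hits $\partial M$ before moving by $\ve$,
with probability tending to one as $\delta\to0$ and then $s\to0$. This follows
from the invariance principle; see also \cite[Section 2]{BLR2}.
\end{enumerate}

\section{Temperley's bijection and the forest}\label{S:temp}

Given a dimer cover, let each black vertex point along the edge containing its
dimer. This gives an oriented subgraph $\cT$ of $\Gamma'$ and a complementary
oriented subgraph $\cT^\dagger$ of the dual. We add to $\cT$ the components of
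$\partial M$, with a fixed orientation, and count them among its cycles.

The \textbf{branch} $\gamma_x$ is the path which follows $\cT$ from $x$, and
$\gamma_z$ means $\gamma_{x(z)}$. On the surface we stop a branch when it
reaches $\partial M$ or closes a cycle. On the cover we let it follow the
lifted cycle forever. The $2k$ \textbf{arms} are the branches from the $u_i$
and $v_i$, each preceded by the corresponding half of $e_i$. Their union is the
\textbf{skeleton} $\sk$. The \textbf{core} is the union of $\sk$ and of all the
cycles.

Following \cite{BLR1,BLR2}, a choice of one outgoing edge of $\Gamma'$ at each
interior vertex is a \textbf{Temperleyan forest} if its cycles are
non-contractible in $M$ and, when $k>0$, every component of $M\setminus\sk$ is
an annulus.

\begin{lemma}\label{L:temp}
The graphs $\cT$ which arise from dimer covers are exactly the Temperleyan
forests. The core of such a forest cuts $M$ into annuli, each containing one
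dual cycle, which is non-contractible. The covers which give $\cT$ correspond
to the orientations of these dual cycles, and each has weight
$\prod_{e\in\cT}w(e)$.
\end{lemma}

\begin{proof}
The components of $M\setminus(\cT\cup e_1\cup\dots\cup e_k)$ retract onto those
of $\cT^\dagger$. A finite connected graph can be oriented with one outgoing
edge at each vertex if and only if it has exactly one cycle, and then in
exactly two ways. Off the core, $\cT$ consists of trees attached to the core,
which do not affect the topology of the complement. So $\cT$ comes from a dimer
cover if and only if its core cuts $M$ into annuli, and each annulus then
offers two choices.

In that case no cycle of $\cT$ bounds a disc. Such an open disc would be a
disjoint union of annuli, of vertices, and of at least as many open edges as
vertices, so its Euler characteristic would not be positive. No dual cycle
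bounds a disc either, since that disc would trap a branch and hence contain a
cycle of $\cT$. Finally, if $k>0$, gluing the annuli along the cycles which are
not in $\sk$ again gives annuli. Conversely, disjoint non-contractible cycles
cut an annulus or a torus into annuli.
\end{proof}

Let $K^\dagger$ be the number of these annuli. Under the dimer law $\P$, the
forest has probability proportional to $2^{K^\dagger}\prod w(e)$, and given the
forest the dual cycles are oriented by independent fair coins. Let $\PW$ be the
law on Temperleyan forests proportional to $\prod w(e)$. Wilson's algorithm
applies in two ways.
\begin{enumerate}
\item[(W1)] Under $\PW$ and given $\sk$, the other branches can be sampled in
any order. Each is a loop-erased walk, stopped when it hits $\partial M$, $\sk$
or an earlier branch, or when it closes a non-contractible cycle \cite{KK}.
\item[(W2)] Under $\P$ and given the core, the rest of $\cT$ is a weighted
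spanning tree wired on the core. Hence, given the union $S$ of the core and of
the branches from some fixed vertices, $\gamma_x$ up to $S$ is the ordinary
loop erasure of a walk stopped on $S$ \cite{Wil}.
\end{enumerate}

In the \textbf{Schramm topology}, a forest is identified with the set of
triples $(a,b,\pi)$, where $\pi$ is the trace of an oriented path of the forest
from $a$ to $b$. Both traces and sets of triples carry the Hausdorff metric.
The next theorem gathers the results of \cite{BLR2} that we use. They are
imported in \cite{BLR1} as Theorem 6.3 and Proposition 5.3.

\begin{thm}[\cite{BLR2}]\label{T:input}
\begin{enumerate}
\item[(a)] Under $\P$, the forest converges in law in the Schramm topology,
together with its cycles. The limit does not depend on the graphs and is
conformally invariant. Apart from the boundary components, its cycles are
finitely many disjoint non-contractible simple loops in $M$.
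\item[(b)] For every $q>1$, the mean of $q^{K^\dagger}$ under $\PW$ is bounded
uniformly in $\delta$.
\item[(c)] Fix a small $s_0>0$, and let $E$ be an event depending only on the
arms after they first reach distance $s_0$ from their punctures. Then
$\PW(E)\le C(s_0)\sup_{\Q}\Q(E)^{1/2}$, where $\Q$ ranges over the following
laws. Choose $s=2^{-j}s_0$ with $1\le j\le2k$, and initial arcs of the arms up
to distance $s$. Continue each arc by an independent walk, conditioned to reach
distance $2s$ before hitting that arc. Then let the walk run freely until it
hits one of the arcs or $\partial M$, or its loop erasure closes a
non-contractible cycle. Finally erase loops.
\end{enumerate}
\end{thm}

By (b) and the Cauchy--Schwarz inequality, every event $E$ for the forest
satisfies
\begin{equation}\label{E:CS}
\P(E)\le C\,\PW(E)^{1/2}.
\end{equation}

\section{Winding and height function}\label{S:wind}

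This section is deterministic. Glue a collar to each boundary component of
$M'$, and let $\Omega\supset\tilde M'$ be the universal cover of the result. We
realise $\Omega$ as $\D$, or as $\C$ for the torus. In the second case, points
of $\partial\Omega$ are directions. The iterates of a non-trivial deck
transformation converge locally uniformly to a point of $\partial\Omega$.
Lifted branches, primal or dual, are self-avoiding and eventually periodic, so
each converges to one of these countably many points.

\subsection{A formula for the height}

Let $U$ be either $\Omega$ or a Euclidean disc with closure in $\tilde M'$. In
the second case, stop all branches on $\partial U$. Fix a point
$\star\in\partial U$ outside the countable set above if $U=\Omega$, and off the
graph if $U$ is a disc. For a path $\gamma$ from $a$ to $b$, let $W(\gamma,z)$
be the variation of $\arg(\cdot-z)$ along $\gamma$, and set
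\begin{equation}\label{E:I}
I(\gamma,z)=\frac1{2\pi}\big(W(\gamma,z)-\Arg_z b+\Arg_z a\big).
\end{equation}
Here $\Arg_z$ is a determination of $\arg(\cdot-z)$ cut along the segment from
$z$ to $\star$. Thus $I(\gamma,z)$ is the algebraic number of crossings of that
segment. If $\Lambda$ is a simple loop or a crosscut of $U$, then
\begin{equation}\label{E:side}
I(\Lambda,z)=1_{\{z\text{ is left of }\Lambda\}}
-1_{\{\star\text{ is left of }\Lambda\}}.
\end{equation}

Consider the lifted edges of $\Gamma'\cup\partial M$ which are contained in
$U$. For such an edge $xy$, let $\Lambda_{xy}=-\gamma_x+xy+\gamma_y$, as a
chain. It vanishes if the edge belongs to $\cT$ in either direction. Otherwise
it is a simple loop or a crosscut.

\begin{lemma}\label{L:height}
There is a function $g$ on vertices such that, for every edge $xy$ as above and
$z$ immediately to its left,
\begin{equation}\label{E:g}
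g(y)-g(x)=1_{\{\cT^\dagger\text{ crosses }xy\text{ from left to right}\}}
-I(\Lambda_{xy},z).
\end{equation}
On any compact subset of $U\cap\tilde M'$, for small $\delta$ and up to an
additive constant,
\begin{equation}\label{E:height}
h(z)=I(\gamma_z,z)+g(x(z))+d(z),
\end{equation}
where $d$ does not depend on the dimer cover.
\end{lemma}

\begin{proof}
The right side of \eqref{E:g} vanishes on the edges of $\cT$. On the other
edges it is antisymmetric in $x,y$, by \eqref{E:side}. Sum it anticlockwise
around a face. The indicators add up to one, because the dual vertex has one
outgoing edge. The chains $\Lambda_{xy}$ add up to the boundary of the face,
for which $I=1$. So the sum is zero, and $g$ exists because $U$ is simply
connected.

Now move $z$ and follow $h(z)-I(\gamma_z,z)-g(x(z))$. As long as $x(z)=x$ is
fixed, $I(\gamma_x,z)$ changes in two ways. It jumps when the segment from $z$
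to $\star$ passes over $x$, by an amount independent of the cover. It also
increases by one when $z$ crosses $\gamma_x$ from right to left. This happens
exactly when $z$ crosses the dimer at $x$, so it matches the random part of the
jump of $h$.

When $z$ crosses a dual half-edge on the left of $xy$, from the corner at $x$
to the corner at $y$, the random part of the jump of $h$ is the indicator in
\eqref{E:g}. Meanwhile $I(\gamma_z,z)$ changes by $I(\Lambda_{xy},z)-I(xy,z)$.
By \eqref{E:g}, the total change is again independent of the cover.
\end{proof}

The increments \eqref{E:g} lie in $\{-1,0,1\}$ and vanish along $\cT$. Hence,
if $U$ is a disc and $\pi$ is a path in $U$ from $x$ to $y$,
\begin{equation}\label{E:gbound}
|g(x)-g(y)|\le\#\{\text{edges through which branches started on $\pi$ first
leave $U$}\}.
\end{equation}

\subsection{The topological term}

Now take $U=\Omega$. We call the lifts of the cycles and of the arms
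\textbf{chords}. An \textbf{end} is either a lifted puncture, which is a point
of $\partial\D$, or one of the two ends of a lifted primal or dual cycle.
Different ends are reached along disjoint rays. Planarity therefore orders them
anticlockwise starting from $\star$, even when the rays have the same limit. We
write $\prec$ for this order and $\rho(x)$ for the end reached by $\gamma_x$.
The \textbf{diagram} of $\cT$ is the ordered set of ends of chords, together
with the list of the initial and final ends of each chord.

The chords cut $\tilde M'$ into \textbf{strips}, which are the lifts of the
annuli of Lemma~\ref{L:temp}. A strip has two ends, those of its lifted dual
cycle. All dual branches in the strip run to the same one, which we call its
\textbf{outlet}. Chords may merge but do not cross, so whether one chord
separates two others can be read from the order of their ends. The diagram thus
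determines the strips and the chords bordering each of them. It also determines
where the two ends of a strip lie in the order: they are the only places around
the strip where the bordering chords do not follow one another through a common
end.

\begin{lemma}\label{L:diagram}
The value $g(x)$ depends only on $\rho(x)$. Up to an additive constant, this
function of the ends is determined by the diagram and the outlets.
\end{lemma}

\begin{proof}
Branches with the same end merge, which gives the first claim. Let $xy$ be an
edge not in $\cT$, lying in a strip with outlet $o$. The dual branch through
$xy$ cannot cross $\Lambda_{xy}$ again, so it crosses $xy$ towards the side
containing $o$. By \eqref{E:side} and \eqref{E:g},
\[
g(y)-g(x)=1_{\{o\text{ is right of }\Lambda_{xy}\}}
-1_{\{\star\text{ is right of }\Lambda_{xy}\}}
=1_{\{o\prec\rho(y)\}}-1_{\{o\prec\rho(x)\}}.
\]
Thus $g(\rho)-1_{\{o\prec\rho\}}$ takes the same value at the final ends $\rho$
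of all the chords bordering the strip. These relations give the increment of
$g$ along every edge, so they determine $g$.
\end{proof}

\section{Estimates on loop-erased walk}\label{S:lerw}

\subsection{Forgetting the domain}

Fix $z$ and a small $r$ such that $B(z,10r)$ embeds in $M'$. Let $r_n=2^{-n}r$,
let $B_n$ be the set of vertices in $B(z,r_n)$, and let $N$ be the largest $n$
with $r_n\ge C_0\delta$. For a vertex set $D\supset B_n$, run the walk $X$ from
$x=x(z)$ until it leaves $D$ and erase its loops. Let $\mu^n_D$ be the law of
the resulting path up to its first vertex outside $B_n$.

\begin{lemma}\label{L:forget}
Let $S$ be as in \textup{(W2)}, with $r_m\le\dist(z,S)\le r$. If
$m+C\le n\le N$, then for every path $\eta$,
\[
\mu^n_{S^c}(\eta)=\big(1+O(2^{-c(n-m)})\big)\,\mu^n_{B_0}(\eta).
\]
\end{lemma}

\begin{proof}
Write $\theta=2^{-c(n-m)}$. Let $\sigma$ be the exit time of $B_m$, and $T_A$
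the hitting time of a set $A$.

\emph{Step 1. Let $A\subset B_n$, possibly empty, and let $\psi\ge0$. Where
they are defined, the quantities}
\begin{equation}\label{E:ratio}
\E_y[\psi(X_\sigma)\mid\sigma<T_A],\qquad y\in B_{n-1},
\end{equation}
\emph{agree up to a factor $1+O(\theta)$.}

Write \eqref{E:ratio} as $u(y)/v(y)$ with $v(y)=\P_y(\sigma<T_A)$. Both $u$ and
$v$ vanish on $A$ and are harmonic in $B_m\setminus A$. Let $a_j$ and $b_j$ be
the infimum and supremum of $u/v$ on $B_j$, and let $m\le j\le n-3$. The
functions $u-a_jv$ and $b_jv-u$ are nonnegative on $B_j$, with sum
$(b_j-a_j)v$. By (R3), one of them is at least $c(b_j-a_j)v$ on the whole outer
boundary of $B_{j+2}$. By the maximum principle the same holds in $B_{j+2}$.
Hence $b_{j+2}-a_{j+2}\le(1-c)(b_j-a_j)$. In the same way, (R3) applied to $u$
and $v$ gives $b_{m+2}\le Ca_{m+2}$. The claim follows by iteration.

\emph{Step 2. Let $D\supset B_m$. Suppose that from the outer boundary of
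$B_m$, the walk leaves $D$ before hitting $B_{m+1}$ with probability at least
$c$. Then $\mu^n_D=(1+O(\theta))\mu^n_{B_m}$.}

Let $y$ be the last vertex of $\eta$ and $A$ the set of its other vertices. The
classical formula for loop-erased walk (see e.g.\ \cite{Law1}) reads
\[
\mu^n_D(\eta)=p(\eta)\,\det(\cG_D)\,
\P_y(X\text{ leaves $D$ before hitting }A).
\]
Here $p(\eta)$ is the product of the transition probabilities along $\eta$, and
$\cG_D$ is the Green function of $D$ restricted to $A\times A$. For $a,b\in A$,
let $R(a,b)$ be the probability, starting from $a$, that the first visit to $A$
after $\sigma$ is at $b$ and precedes the exit from $D$. By the Markov
property, $\cG_D=\cG_{B_m}+R\,\cG_D$. Therefore
\begin{equation}\label{E:RN}
\mu^n_D(\eta)=\frac{\E_y[\psi(X_\sigma)\mid\sigma<T_A]}{\det(\mathrm{Id}-R)}\,
\mu^n_{B_m}(\eta),
\end{equation}
where $\psi$ is the probability of leaving $D$ before hitting $A$. Put
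$q=\sum_bR(x,b)$, so that $1-q=\E_x\psi(X_\sigma)\ge c$. We show that the
numerator and the denominator in \eqref{E:RN} both equal $1-q+O(\theta)$.

Decomposing at the last visit to $A$ before $\sigma$ shows that $1-q$ is an
average of the quantities \eqref{E:ratio}. Step 1 thus handles the numerator.
Step 1 with the empty set gives $R(a,b)=(1+O(\theta))R(x,b)$, so $R$ almost has
rank one. In particular $\Tr R^j$ lies between $((1-C\theta)q)^j$ and
$((1+C\theta)q)^j$. The identity
$-\log\det(\mathrm{Id}-R)=\sum_{j\ge1}\Tr R^j/j$ now handles the denominator.

\emph{Step 3.} Decreasing $m$ if necessary, assume that $\dist(z,S)<2r_m$. Then
$S$ contains a branch running from $B(z,2r_m)$ out of $B(z,8r_m)$. By (R1),
Step 2 applies to $D=S^c$. It also applies to each pair $B_{j-1}\supset B_j$
with $1\le j\le m$, and the errors form a geometric series.
\end{proof}

\subsection{Regularity of one path}

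The paths in (W1) and in Theorem~\ref{T:input}(c) have the following form.
Start with a path which stays in a small disc $\Delta$ until its last step, and
continue it by a random walk from a vertex of $K$. Erase contractible loops as
they appear. Stop at a stopping time $\tau$, at the latest when the walk hits
$\partial M$ or the loop erasure closes a non-contractible cycle. Let $\gamma$
be the resulting path from its first vertex outside $\Delta$ onwards. We allow
$\Delta=\emptyset$, and call any such $\gamma$ a \textbf{loop-erased path}.
(Our walks are always stopped at the $u_i$ and $v_i$, so they do not
distinguish $\Gamma$ from $\Gamma'$.)

We use a single property of loop erasure. For each vertex $a$ of $\gamma$ there
is a time $t(a)$, increasing along $\gamma$, at which the walk is at $a$ and
after which it avoids the earlier part of $\gamma$, except possibly at time
$\tau$.

\begin{lemma}\label{L:path}
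The following hold uniformly over loop-erased paths $\gamma$.
\begin{enumerate}
\item[(a)] For $y\in K$, the probability that $\gamma$ crosses $A(y,s)$ more
than $\ell$ times is at most $Cs^{-C}e^{-c\ell}$.
\item[(b)] The mean of $\area\{y\in K:\dist(y,\gamma)\le s\}$ is at most
$Cs^c$.
\item[(c)] Fix $\ve>0$. With probability tending to one as $\delta\to0$ and
then $s\to0$, the path $\gamma$ has at most $1/s$ disjoint subarcs of diameter
$\ve$, and has no \emph{quasi-loop}. By this we mean points $a$ before $b$, at
distance at most $s$, such that the arcs of $\gamma$ from $a$ to $b$ and from
$b$ onwards both have diameter at least $\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{E:walk}
\E\big[\text{number of crossings of $A(y,s)$ by the walk before }\tau\big]
\le Cs^{-C}.
\end{equation}
Among three fixed disjoint non-contractible annuli in $M$, choose one which
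avoids $B(y,2s)$ and the first point of the path. Suppose that the walk makes a
circuit near each of its two sides, and then goes around many times between
these circuits, each turn crossing the previous one. We claim that $\tau$ has
then occurred. If not, the older part of the loop erasure survives only up to
its first meeting with the circuits, so it does not enter the region between
them. The lifted loop erasure must therefore follow the last turns, and its
projection intersects itself, which is absurd. By (R1), from $\partial B(y,2s)$
the walk performs this manoeuvre before returning to $B(y,s)$ with probability
at least $cs^C$. This proves \eqref{E:walk}.

(a) Let the first crossing by $\gamma$ end at $a$. After $t(a)$ the walk
crosses the annulus $\ell$ more times, and makes no circuit in it before
$\tau$. So some crossing by the walk, completed before $\tau$, is followed by
$\ell-2$ crossings without a circuit. Conclude by (R1), the Markov property and
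\eqref{E:walk}.

(b) Let $t\ge10s$. Consider an excursion of the walk from $B(y,t/2)$ until it
leaves $B(y,t)$. Call it bad if it visits $B(y,2s)$ and, after its last visit,
makes no circuit around this disc inside $B(y,t/2)$. We claim that an excursion
is bad with probability at most $C(s/t)^c$.

Let $p_i$ be the probability that it makes an $i$th passage from $B(y,2s)$ to
$\partial B(y,t/2)$. On this circle, let $u$ be the probability of leaving
$B(y,t)$ before returning to $B(y,2s)$. Only one passage is the last, so
$\sum_ip_i\min u\le1$. By (R2), the probability of being bad is at most
$\sum_ip_i\,C(s/t)^c\max u$. The claim follows since $\max u\le C\min u$ by
(R3).

Suppose that $\dist(y,\gamma)\le s$ and that both endpoints of $\gamma$ lie
outside $B(y,t)$. Then $\gamma$ comes from outside $B(y,t)$ to a vertex
$a\in B(y,2s)$, so the excursion containing the time $t(a)$ is bad. By
\eqref{E:walk}, this has probability at most $Ct^{-C}(s/t)^c$. The points $y$
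within distance $t$ of an endpoint cover an area $O(t^2)$. Take $t$ to be a
small positive power of $s$.

(c) Let $\sigma_1<\sigma_2<\cdots$ be the successive times at which the walk
has moved by $\ve/10$. By (R4) and \eqref{E:walk}, the number of these before
$\tau$ is tight. This gives the first assertion.

In the same way, mark on the current loop erasure, after its first exit from
$\Delta$, the successive points at which it has moved by $\ve/10$. Suppose that
$a,b$ form a quasi-loop, and let $a'$, the $l$th mark, be the first mark after
$a$. The arc from $a'$ to $b$ has diameter at least $\ve/2$, so some $\sigma_j$
lies between $t(a')$ and $t(b)$. Given $(j,l)$, the arc of $\gamma$ up to $a'$
is known at time $\sigma_j$, and it has diameter at least $\ve/10$. After
$\sigma_j$, the walk comes within distance $s$ of this arc and then moves by
$\ve/3$ without hitting it. By (R4) we may assume that it does so away from
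$\partial M$, and then the probability tends to zero by (R2). A union bound
concludes the proof, because $j$ and $l$ are tight.
\end{proof}

\subsection{Regularity of the forest}

The next lemma is Schramm's finiteness argument \cite{Sch}. Given $y$ and $s$,
let $\cN_j$ be a set of at most $C4^j$ vertices which is $2^{-j}s$-dense in
$B(y,3s)$. Once $2^{-j}s<C_0\delta$, let $\cN_j$ consist of all the vertices of
this disc.

\begin{lemma}\label{L:net}
With probability at least $1-C\exp(-c2^{j/2})$, every branch started in
$B(y,s)$ meets $\sk$ or a branch from $\cN_j$ before leaving $B(y,2s)$.
\end{lemma}

\begin{proof}
By \eqref{E:CS} we may work under $\PW$, and we may assume that $j$ is large.
For $i\ge j$, let $F_i$ be the union of $\sk$ and of the branches from
$\cN_j,\dots,\cN_i$. For $i>j$, generate the branch from a point of $\cN_i$ by
(W1), given $F_{i-1}$. After the walk enters $B(y,2s)$, it has probability at
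least $c$ of hitting $F_{i-1}$ each time it moves by $C2^{-i}s$. So it then
moves by $2^{-i/2}s$ with probability at most $C\exp(-c2^{i/2})$. Take a union
bound over $i>j$ and over $\cN_i$. Outside the resulting event, a branch at a
point of $F_i\cap B(y,2s)$ reaches $F_{i-1}$ within distance $2^{1-i/2}s$.
These distances add up to less than $s$.
\end{proof}

\begin{prop}\label{P:forest}
Let $K\subset M'$ be compact, let $x,y\in K$ and let $p\ge1$. Under $\P$:
\begin{enumerate}
\item[(a)] the number of crossings of $A(y,s)$ by $\gamma_x$, or by an arm, has
$L^p$ norm at most $C_p\log(1/s)$;
\item[(b)] the points of $K$ within distance $s$ of $\gamma_x$ or of the core
cover a mean area of at most $Cs^c$;
\item[(c)] for fixed small $r$, the number of edges through which branches
started in $B(y,r)$ first leave $B(y,4r)$ is bounded in $L^p$.
\end{enumerate}
\end{prop}

\begin{proof}
The bounds of Lemma~\ref{L:path}(a) and (b) keep their form when probabilities
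are replaced by their square roots; for (b), use Markov's inequality. By
Theorem~\ref{T:input}(c), with $s_0$ less than half the distance from $K$ to
the punctures, they hold for the arms under $\PW$. By (W1), $\gamma_x$ is a
loop-erased path, possibly followed by part of an arm. With \eqref{E:CS}, this
proves (a), and also (b) with $\sk$ in place of the core.

Let $j^*$ be the least $j$ for which the event of Lemma~\ref{L:net} holds with
$s=r$. A cycle through $B(y,r)$ is contained in $\sk$ or in a branch from
$\cN_{j^*}$. An edge counted in (c) ends a crossing of $A(y,2r)$ by an arm or
by a branch from $\cN_{j^*}$, continued around its cycle. For nonnegative
variables $Z_v$, the Cauchy--Schwarz inequality gives
\[
\Big\|\sum_{v\in\cN_{j^*}}Z_v\Big\|_p
\le\sum_jC4^j\,\P(j^*=j)^{1/(2p)}\max_v\|Z_v\|_{2p}
\le C_p\max_v\|Z_v\|_{2p}.
\]
Taking for $Z_v$ the number of crossings by $\gamma_v$ gives (c). Taking the
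area of the $s$-neighbourhood of $\gamma_v$ in $K$, and using finitely many
discs $B(y,r)$, gives (b).
\end{proof}

\section{Convergence of the height function}\label{S:conv}

\subsection{Precise statement of the result}

Let $\mu$ be the lift to $\tilde M'$ of a smooth area measure on $M$.

\begin{thm}\label{T:main}
Let $f$ be a bounded measurable function with compact support in $\tilde M'$
and $\int f\,d\mu=0$. Put $Y^\delta=\int f\,\bar h^\delta\,d\mu$. Then
$(Y^\delta,\cT^\delta)$ converges in law as $\delta\to0$ to a pair $(Y,\cT)$,
and all moments and absolute moments of $Y^\delta$ converge to those of $Y$.
The variable $Y$ is a measurable function of $\cT$ and of the orientations of
its dual cycles. The law of $(Y,\cT)$ does not depend on the sequence of
graphs, and is invariant under conformal maps of $(M,x_1,\dots,x_k)$.
\end{thm}

\begin{remark}
In \cite{BLR1} the limit is said to be measurable with respect to the limiting
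forest. The forest must then be understood to carry the orientations of its
dual cycles, since reversing one of them changes the height and leaves the
primal forest unchanged.
\end{remark}

Fix a sequence $\delta\to0$. By Theorem~\ref{T:input}(a) and Skorokhod's
theorem, we may assume that $\cT^\delta\to\cT$ almost surely, together with the
cycles. We will orient all the dual cycles with one independent sequence of
coins, and show that $Y^\delta$ converges in every $L^p$.

This statement is linear in $f$. We absorb the density of $\mu$ into $f$ and
integrate against Lebesgue measure on $\Omega$. Using a partition of unity and
chains of overlapping discs, we write $f$ as a finite sum of bounded functions
with zero integral and small support. We may thus assume that $f$ is supported
in $V=B(z_0,r/4)$, where $B(z_0,20r)$ embeds in $M'$. Any small $r$ will do,
apart from a null set excluded below. Constants may now depend on $f$ and $r$.

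For $z\in V$, let $\tau_n$ be the first time $\gamma_z$ visits a vertex outside
$B(z,r_n)$, for $0\le n\le N$. Put $\tau_{N+1}=0$. Define
\[
\xi_n(z)=\frac1{2\pi}W(\gamma_z[\tau_{n+1},\tau_n],z)-\alpha_n(z),
\qquad
h_J(z)=h(z)-\frac1{2\pi}W(\gamma_z[0,\tau_J],z).
\]
The constant $\alpha_n(z)$ is chosen so that $\xi_n(z)$, as a function of
$\gamma_z[0,\tau_n]$, has mean zero under $\mu^n_{B_0}$. Then
\begin{equation}\label{E:split}
Y^\delta=\int f\,\bar h_J+\sum_{n=J}^N\int f\,\bar\xi_n.
\end{equation}

\subsection{The contribution of one scale}

\begin{lemma}\label{L:moment}
For $z\in V$ and $n\le N$ we have $\|\xi_n(z)\|_p\le C_p(n+1)$, both under $\P$
and under $\mu^n_{B_0}$. For fixed $J$, the winding of $\gamma_z$ around $z$
between $\tau_J$ and its exit from $B(z_0,4r)$ is bounded in $L^p$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a simple arc in $B(z,5s)$ with endpoints outside $B(z,s)$.
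Cover $B(z,5s)$ by a bounded number of discs $B(y,s/100)$, and let $\nu$ be the
total number of crossings of the annuli $A(y,s/100)$ by $\gamma$. At most $\nu$
excursions of $\gamma$ into $B(z,s)$ reach $B(z,s/2)$. Each is a simple
crosscut of the disc, so it winds by at most $2\pi$. The remaining arcs stay
outside $B(z,s/2)$, where each half turn costs a crossing. Hence
$|W(\gamma,z)|\le C(1+\nu)$. By Proposition~\ref{P:forest}(a) and
Lemma~\ref{L:path}(a), this proves everything except the case $n=N$.

By (i), any two possible paths $\gamma_z[0,\tau_N]$ have $O(1)$ edges. Their
tips can be joined by $O(1)$ edges outside $B(z,r_N/2)$, which wind by $O(1)$.
The resulting closed path is a sum of $O(1)$ simple cycles, so it also winds by
$O(1)$. Therefore $\xi_N$ is bounded.
\end{proof}

\begin{prop}\label{P:scale}
For every even $p\ge2$ and all $n\le N$,
$\ \E\big[(\int f\xi_n)^p\big]\le C_p2^{-cn}$.
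\end{prop}

\begin{proof}
By Lemma~\ref{L:moment} we may assume that $n$ is large. We have
\[
\E\Big[\Big(\int f\xi_n\Big)^p\Big]
=\int_{V^p}\E\big[\xi_n(z_1)\cdots\xi_n(z_p)\big]\prod_if(z_i)\,dz_i.
\]
Fix $z_2,\dots,z_p$, and condition on the core and on their branches. Let $S$
be the union of these, which does not depend on $z_1$. Note that
$\dist(z_1,S)\le r$. Let $E(z_1)$ be the event that
$\dist(z_1,S)<r_{\lfloor n/2\rfloor}$.

Outside $E(z_1)$, by (W2) and Lemma~\ref{L:forget}, the conditional law of
$\gamma_{z_1}[0,\tau_n]$ has density $1+O(2^{-cn})$ with respect to a law under
which $\xi_n(z_1)$ is centred. By Lemma~\ref{L:moment}, the conditional mean of
$\xi_n(z_1)$ is then $O(n2^{-cn})$. Using H\"older's inequality on $E(z_1)$ and
on its complement,
\[
\big|\E[\xi_n(z_1)\cdots\xi_n(z_p)]\big|
\le C_pn^p\big(2^{-cn}+\P(E(z_1))^{1/2}\big).
\]
Finally, $\int_V\P(E(z_1))\,dz_1$ is the mean area of a neighbourhood of $S$.
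It is at most $C_p2^{-cn}$ by Proposition~\ref{P:forest}(b).
\end{proof}

\subsection{The truncated height}

We first extract individual branches from the Schramm limit. Curves on
$\overline M$ are compared in the uniform distance, up to reparametrisation.

\begin{lemma}\label{L:curves}
The unordered pair of arms at each puncture and, for almost every $z$, the
branch $\gamma_z$ converge in probability to curves which are functions of
$\cT$. After time zero, these curves visit neither their starting point nor a
puncture. The limiting cycles avoid the punctures.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:forest}(b), almost every $z$ has the following property:
the probability that the core comes within distance $s$ of $z$ tends to zero as
$s\to0$, in any given subsequential limit of the core. We treat the arms first,
so that there is only one such limit, and then fix such a $z$. The argument is
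the same in both cases.

Lemma~\ref{L:path}(c) transfers to the arms and to the part of $\gamma_z$
before $\sk$, by Theorem~\ref{T:input}(c) with $s_0$ arbitrarily small, (W1)
and \eqref{E:CS}. These paths are therefore tight as curves. In a subsequential
limit in law, taken jointly with $\cT$, each of them is injective, except that
its final point may lie on its past.

The walks in Theorem~\ref{T:input}(c) and in (W1) are stopped on arcs issuing
from all the punctures. By (R2) they are unlikely to come close to a puncture,
so the limit curves do not visit one after time zero. By (R4) they meet
$\partial M$ only at their final points. By (R2), the walk from $z$ is stopped
soon after it first comes close to $\sk$. So the limit of the whole branch
$\gamma_z$ is also injective except at its final point. This point is not $z$,
as it lies on the limiting core.

It remains to recognise these curves in $\cT$. Let $y$ be a puncture and
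$S=\sk$, or let $y=z$ and $S=\sk\cup\gamma_z$. Fix $\ve>0$. In
Lemma~\ref{L:net}, choose $j$ large and then $s$ small. By (W1) and (R2), with
high probability each of the at most $C4^j$ branches from $\cN_j$ meets $S$
before leaving $B(y,\ve)$. Hence so does every branch started in $B(y,s)$.

In particular, a cycle passing close to a puncture belongs to $\sk$, so the
limiting cycles avoid the punctures. Moreover, the limit of $S$ visits $y$ only
at the start of the curves issuing from $y$. The triples of $\cT$ with first
coordinate $y$ are therefore exactly the initial arcs of these curves,
continued around their cycles. By injectivity, the initial arcs determine the
curves. So in every subsequential limit the curves are the same measurable
function of $\cT$. Since $\cT^\delta\to\cT$ almost surely, they converge in
probability.
\end{proof}

The limiting cycles are disjoint simple loops in $M'$. With probability tending
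to one, their lifts are thus matched with those of the cycles of $\cT^\delta$,
with the same deck transformations and the same order of ends. By
Lemma~\ref{L:curves}, each lifted arm then joins the same two ends as its
limit. In other words, with probability tending to one, the diagram of
$\cT^\delta$ equals a limiting diagram which is a function of $\cT$. Likewise,
for almost every $z$, the end $\rho(x(z))$ stabilises.

Number the annuli of the limiting diagram and give each a reference
orientation, measurably in $\cT$. When the diagrams agree, use the $i$th coin
to orient the dual cycle in the $i$th annulus of $\cT^\delta$. Otherwise assign
the coins in an arbitrary way. By Lemma~\ref{L:temp}, this gives the dimer law
for each $\delta$.

We also fix $r$. The first exit time of a given curve from $B(z,s)$ is monotone
in $s$, so it has countably many discontinuities. By Fubini's theorem, we can
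choose $r$ so that, for almost every $z$, almost surely no $r_n$ is a
discontinuity for the limit of $\gamma_z$.

\begin{prop}\label{P:trunc}
For fixed $J$, the variable $\int f\,\bar h_J$ converges in every $L^p$. The
limit is a function of $\cT$ and of the coins which does not depend on the
graphs.
\end{prop}

\begin{proof}
Fix a typical point $z'\in V$ and let $H(z)=h_J(z)-h_J(z')$, so that
$\int f\,\bar h_J=\int f\,\bar H$.

First apply Lemma~\ref{L:height} with $U=B(z_0,4r)$. Up to a deterministic term
and a bounded term, $H(z)$ consists of $g(x(z))-g(x(z'))$ and of the windings
of $\gamma_z$ and $\gamma_{z'}$ from $\tau_J$ to $\partial U$. The former is
bounded in $L^p$ by \eqref{E:gbound} and Proposition~\ref{P:forest}(c), and the
latter by Lemma~\ref{L:moment}. So $\bar H(z)$ is bounded in every $L^p$,
uniformly in $z\in V$ and in $\delta$.

Next apply Lemma~\ref{L:height} with $U=\Omega$. Let
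$\zeta(z)\in\partial\Omega$ be the point to which $\gamma_z$ converges. By
\eqref{E:I}, up to a deterministic term and an additive constant,
\[
h_J(z)=\frac1{2\pi}\Big(W(\gamma_z[\tau_J,\infty),z)-\Arg_z\zeta(z)\Big)
+g(x(z)).
\]
For almost every $z$, the point $\zeta(z)$ stabilises, and so does
$g(x(z))-g(x(z'))$ by Lemma~\ref{L:diagram}. The winding converges in
probability by Lemma~\ref{L:curves} and the choice of $r$. Indeed, the lifted
curve after $\tau_J$ converges uniformly over any fixed number of periods and
stays away from $z$, while the later periods are uniformly close to $\zeta(z)$.

Thus there are constants $d^\delta(z)$ such that $H(z)-d^\delta(z)$ converges
in probability, to a function of $\cT$ and of the coins which makes no
reference to the graphs. This variable differs from $\bar H(z)$ by a constant.
Both are tight, so that constant is bounded. Hence $H(z)-d^\delta(z)$ is
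bounded in every $L^p$, and therefore converges in every $L^p$. The same
follows for $\bar H(z)$. We conclude by Minkowski's inequality and dominated
convergence in $z$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{E:split} and Proposition~\ref{P:scale}, for every even $p$ and
uniformly in small $\delta$,
\[
\Big\|Y^\delta-\int f\,\bar h_J\Big\|_p\le C_p2^{-cJ/p}.
\]
Together with Proposition~\ref{P:trunc}, this shows that $Y^\delta$ is Cauchy
in $L^p$. So $(Y^\delta,\cT^\delta)$ converges, and so do the moments. The limit
$Y$ is the $L^p$ limit, as $J\to\infty$, of the limits in
Proposition~\ref{P:trunc}. It is therefore a function of $\cT$ and of the coins
which depends neither on the graphs nor on the chosen sequence $\delta\to0$. By
Theorem~\ref{T:input}(a), the law of $(Y,\cT)$ is universal.

Finally, a conformal map of marked surfaces sends a sequence of graphs
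satisfying our assumptions to another such sequence, with the same dimer model
and the same height function. Conformal invariance thus follows from
universality.
\end{proof}

\end{document}
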